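# A sharp intermediate point theorem for uniform separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröhn and Nicolau proved that a separated sequence in the unit disc is uniformly separated if every hyperbolic segment joining two of its points meets a set whose separated subsets are uniformly separated. We determine how far from the segment the intermediate point may lie. The segment can be thickened to width $\varphi(t)$ at distance $t$ from its nearer endpoint if and only if $\int_0^\infty e^{\varphi(t)-t}\,dt<\infty$. Moreover, among any $m$ points only one pair needs an intermediate point. We also solve the corresponding problem for $s$-Carleson sets in hyperbolic spaces of any dimension, where the answer changes form at half the volume growth exponent. As an application, the zeros of a solution of a linear differential equation of order $k$ with Carleson measure coefficients form a union of at most $k-1$ uniformly separated sequences.

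## 1. Introduction

Let $\varrho(z,w)=|z-w|/|1-\bar zw|$, and let $d=\log\frac{1+\varrho}{1-\varrho}$ be the hyperbolic metric of the unit disc $\mathbb D$. A set is *$\varepsilon$-separated* if its distinct points are at distance at least $\varepsilon$, and *separated* if this holds for some $\varepsilon>0$. A set $Z\subset\mathbb D$ is *uniformly separated* if $\inf_{z\in Z}\prod_{w\in Z\setminus\{z\}}\varrho(z,w)>0$. We write $[z,w]$ for a geodesic segment and $B(x,r)$ for a closed ball.

### Previous results

**Theorem A** (Gröhn–Nicolau [5]). *Let $Z\subset\mathbb D$ be separated. Suppose that $\Lambda\subset \mathbb D$ meets $[z,w]$ for all distinct $z,w\in Z$, and that every separated subset of $\Lambda$ is uniformly separated. Then $Z$ is uniformly separated.*

To my knowledge this is the strongest known result of its kind. Combining it with Nehari's argument [7], Gröhn and Nicolau showed that the zeros of nontrivial solutions of $f''+Af=0$ are uniformly separated when $|A|^p(1-|z|^2)^{2p-1}dv$ is a Carleson measure. Here $dv$ is area measure and $0<p<\infty$. For $p=2$, Gröhn proved a converse [3] and used the result to factorize the solutions [4].

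For equations of higher order, Gröhn, Huusko and Rättyä [6, Theorem 1] treated the zeros *of maximal multiplicity*. Under Carleson conditions with $p=1$, these form a finite union of uniformly separated sequences. They give the proof for order three and note that it extends.

### The result in the disc

A *profile* is a nondecreasing 1-Lipschitz function $\varphi:[0,\infty)\to[0,\infty)$. Put
$$
S_\varphi(z,w)=\bigcup_{x\in[z,w]}B\Big(x,\ \varphi\big(\min\{d(x,z),d(x,w)\}\big)\Big).
$$
In spaces where geodesics are not unique, the union is taken over all of them. Given $\varphi$ and $\Lambda$, call a pair of distinct points $z,w$ *blocked* if $S_\varphi(z,w)$ meets $\Lambda$. For $m\ge2$ consider the condition

> $(B_m)$  Among any $m$ distinct points of $Z$ there is a blocked pair.

**Theorem 1.** *Let $\varphi$ be a profile.*

*(a) Suppose that $\int_0^\infty e^{\varphi(t)-t}dt<\infty$, that $Z\subset\mathbb D$ is separated, and that $(B_m)$ holds for some $m$. If every separated subset of $\Lambda$ is uniformly separated, then so is $Z$. If every separated subset of $\Lambda$ satisfies the Blaschke condition, then so does $Z$.*

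*(b) If the integral diverges, there are a uniformly separated set $\Lambda$ and a separated set $Z$ such that every pair in $Z$ is blocked and $\sum_{z\in Z}(1-|z|)=\infty$.*

Theorem A is the case $\varphi=0$, $m=2$. For $\varphi(t)=t$, the set $S_\varphi(z,w)$ is the hyperbolic disc with diameter $[z,w]$, and the conclusion fails. It fails only narrowly: the profile $t-\alpha\log(1+t/\alpha)$, $\alpha>0$, is allowed exactly when $\alpha>1$.

### The general result

Let $X$ be a proper geodesic metric space, and write $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$. We make two assumptions.

* **Thin triangles.** There is $\delta\ge1$ such that $d(x',y')\le\delta$ whenever $x'\in[p,x]$, $y'\in[p,y]$ and $d(p,x')=d(p,y')\le(x|y)_p$.
* **Regular growth.** There are $h>0$ and a Borel measure $\mu$ with $\mu(B(x,r))\asymp e^{hr}$ for all $x\in X$ and $r\ge1$, and with $\inf_x\mu(B(x,r))>0$ for each $r>0$.

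Examples are $\mathbb D$ with $h=1$, real hyperbolic $n$-space with $h=n-1$, and the unit ball of $\mathbb C^n$ with $h=n$, where the Bergman metric is normalized by $d(0,z)=\log\frac{1+|z|}{1-|z|}$.

For $E\subset X$ put
$$P_s(E,o)=\sum_{x\in E}e^{-s\,d(o,x)},$$
and call $E$ *$s$-Carleson* if $\sup_{o\in X}P_s(E,o)<\infty$. In the examples, $s=h$ gives the classical Carleson condition. For $s>h$ every separated set is $s$-Carleson, so we assume $0<s\le h$.

Put $\psi(t)=t-\varphi(t)$, which is also nondecreasing and 1-Lipschitz. The sharp condition is
$$
(T_s)\qquad
\begin{cases}
\displaystyle\int_0^\infty e^{-s\psi(t)}\,dt<\infty, & \text{if } h/2\le s\le h,\\[3mm]
\displaystyle\sup_{t\ge0}\Big(\varphi(t)-\frac{s}{h-s}\,t\Big)<\infty, & \text{if } 0<s<h/2.
\end{cases}
$$

**Theorem 2.** *Let $\varphi$ be a profile and let $0<s\le h$.*

*(a) Assume $(T_s)$. If $Z$ is $\varepsilon$-separated and $(B_m)$ holds, then*
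$$P_s(Z,o)\le (m-1)\big(1+C\,P_s(\Lambda,o)\big)\qquad\text{for every }o\in X,$$
*where $C$ depends only on $X,s,\varphi,\varepsilon$.*

*(b) If $(T_s)$ fails, there are a separated $s$-Carleson set $\Lambda$ and a separated set $Z$ such that every pair in $Z$ is blocked and $P_s(Z,o)=\infty$ for every $o$.*

*(c) Let $s>h/2$, and let $K\ge1$ be nondecreasing with $\int_0^\infty K(t)e^{-s\psi(t)}dt<\infty$. Suppose that $Z$ is separated and that, for each $t$, every subset of $Z$ with diameter at most $2t$ and more than $K(t)$ points contains a blocked pair. Then $P_s(Z,o)\le C(1+P_s(\Lambda,o))$, with $C$ independent of $o$.*

In the setting of Theorem A, part (c) allows $K(t)=4e^t/(2+t)^2$. For comparison, a separated subset of $\mathbb D$ of diameter $2t$ has only $O(e^t)$ points.

### Differential equations

A measure $\nu$ on $\mathbb D$ is *$s$-Carleson* if $\nu(Q)\lesssim\ell(Q)^s$ for all Carleson squares $Q$. By [1, Lemma 2.1], this is equivalent to
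$$\sup_{a\in\mathbb D}\int\Big(\frac{1-|a|^2}{|1-\bar az|^2}\Big)^s d\nu(z)<\infty .$$
We have
$$e^{-d(a,z)}\asymp\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}.\tag{1}$$
Hence a set $Z\subset\mathbb D$ is $s$-Carleson exactly when $\sum_{z\in Z}(1-|z|)^s\delta_z$ is an $s$-Carleson measure.

**Theorem 3.** *Let $k\ge2$, let $A_0,\dots,A_{k-1}$ be analytic in $\mathbb D$, and let $f\not\equiv0$ solve*
$$f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_0f=0.\tag{2}$$
*For $0<s\le1$ and $0<p_j<\infty$ put $d\nu_j=|A_j|^{p_j}(1-|z|^2)^{p_j(k-j)+s-2}\,dv$.*

*(a) If every $\nu_j$ is $s$-Carleson, then the zero sequence of $f$, counted with multiplicity, is a union of at most $k-1$ separated $s$-Carleson sets. Each of these is uniformly separated.*

*(b) If every $\nu_j$ is finite and every $(1-|z|^2)^{k-j}A_j$ is bounded, then $\sum_{f(z)=0}(1-|z|)^s<\infty$.*

Unlike [6], this covers all zeros and all exponents $p_j$. The number $k-1$ is optimal, as $f=z^{k-1}$ shows.

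Gröhn [3] proved, for $0<s\le1$, that every separated $s$-Carleson set is the zero set of a solution of some equation $f''+Af=0$ for which $|A|^2(1-|z|^2)^{2+s}dv$ is $s$-Carleson. Theorem 3 gives the converse. Thus the characterization stated in [3] for $s=1$ holds for all $0<s\le1$.

## 2. Shadows

We use freely the identity $(x|y)_p+(p|y)_x=d(p,x)$ and the standard consequence of thin triangles
$$(x|y)_p\ge\min\{(x|w)_p,(w|y)_p\}-\delta.\tag{3}$$
For $0\le u\le N$ define
$$\operatorname{Sh}(p,x,u,N)=\{y\in B(p,N):(x|y)_p\ge u\}.$$
Constants in this section depend only on $X$. The first lemma is an elementary analogue of Sullivan's shadow lemma [8].

**Lemma 4.** *We always have $\mu(\operatorname{Sh}(p,x,u,N))\lesssim e^{h(N-u)}$. There is $L\ge1$ such that the reverse estimate holds whenever $u+L\le\min\{N,d(p,x)\}$.*

*Proof.* If the shadow is nonempty, then $u\le d(p,x)$. By thinness, the shadow lies in the ball of radius $N-u+\delta$ about the point of $[p,x]$ at distance $u$ from $p$. This gives the upper bound.

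For the lower bound, let $q\in[p,x]$ be at distance $u+L/2$ from $p$, and put $T=N-u-L/2\ge L/2$. If $L$ is a sufficiently large constant, the upper bound shows that
$$B(q,T)\setminus\operatorname{Sh}(q,p,L/2,T)$$
has measure $\gtrsim e^{hT}$. Every $y$ in this set satisfies $d(p,y)\le N$ and
$$(x|y)_p\ge(q|y)_p=d(p,q)-(p|y)_q>u.\qquad\square$$

**Lemma 5.** *There is $D\ge1$ with the following property. If $0\le a\le r\le\rho-1$ and $d(p,x)\ge a+D$, there is a nonempty finite 2-separated set $Y$ with $\#Y\gtrsim e^{h(r-a)}$ such that*
$$\rho\le d(p,y)\le\rho+D,\qquad a\le(x|y)_p<a+D\qquad(y\in Y),$$
*and $(y|y')_p<r$ for distinct $y,y'\in Y$.*

*Proof.* By Lemma 4, if $D$ is a sufficiently large constant, the set
$$\Omega=\operatorname{Sh}(p,x,a,\rho+D)\setminus\big(\operatorname{Sh}(p,x,a+D,\rho+D)\cup\operatorname{Sh}(p,x,a,\rho)\big)$$
has measure at least $e^{h(\rho-a)}$. Let $Y\subset\Omega$ be maximal subject to $(y|y')_p<r$ for distinct $y,y'$. Distinct points of $Y$ are more than $2(\rho-r)\ge2$ apart, so $Y$ is finite. By maximality, the shadows $\operatorname{Sh}(p,y,r,\rho+D)$, $y\in Y$, cover $\Omega$. Each has measure $\lesssim e^{h(\rho-r)}$. $\square$

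## 3. Proof of Theorem 2(a) and (c)

Fix $o$. We may assume $P_s(\Lambda,o)<\infty$, so that bounded sets contain finitely many points of $\Lambda$. We assign points of $Z$ to points of $\Lambda$, and show that the points assigned to a single $\lambda$ satisfy a packing inequality, analogous to Kraft's inequality for prefix codes.

For $\rho\ge0$ let
$$R(\rho)=\max\{r\in[0,\rho]:r\le\varphi(\rho-r)+2\delta\}.$$
Since $r-\varphi(\rho-r)$ increases with $r$, the set in braces is the interval $[0,R(\rho)]$. Call $\lambda\in\Lambda$ a *guard* of $z$ if
$$(z|o)_\lambda\le\varphi\big((\lambda|o)_z\big)+2\delta,$$
or equivalently if $(z|o)_\lambda\le R(d(z,\lambda))$.

### Step 1. A point that blocks a pair guards one of its members

Let $\lambda'\in\Lambda\cap S_\varphi(z,w)$. Choose $x\in[z,w]$ such that, with $t=d(z,x)$,
$$d(x,\lambda')\le\varphi\big(\min\{t,d(z,w)-t\}\big).\tag{4}$$
Since $(w|o)_z+(z|o)_w=d(z,w)$, we may interchange $z$ and $w$ to arrange that
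$$t\le(w|o)_z.\tag{5}$$
We claim that $\lambda'$ is then a guard of $z$. Put $\rho=d(z,\lambda')$ and $u=(\lambda'|o)_z$. We must show that $\rho\le u+\varphi(u)+2\delta$.

If $u\ge t$, this follows from $\rho\le t+\varphi(t)$. Suppose $u<t$. Thinness and (5) give $d(x,o)\le d(z,o)-t+\delta$, so $d(\lambda',o)\le d(z,o)-\psi(t)+\delta$. Hence
$$2u=\rho+d(z,o)-d(\lambda',o)\ge\rho+\psi(t)-\delta\ge\rho+\psi(u)-\delta,$$
which proves the claim.

In particular, the set $Z_\infty$ of points of $Z$ without a guard contains no blocked pair. Under $(B_m)$ it contributes at most $m-1$ to $P_s(Z,o)$.

### Step 2. Nearest guards

Assign each $z\in Z\setminus Z_\infty$ to one of its guards that is nearest to $z$. Fix $\lambda\in\Lambda$, and let $Z_\lambda$ be the set of points assigned to it. For $z\in Z_\lambda$ put
$$a_z=(z|o)_\lambda,\qquad r_z=R(d(z,\lambda)),\qquad t_z=d(z,\lambda)-r_z.$$
Then
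$$a_z\le r_z\le\varphi(t_z)+2\delta,\qquad d(o,z)=d(o,\lambda)+r_z+t_z-2a_z.\tag{6}$$

**Claim.** *If $z,w\in Z_\lambda$ form a blocked pair and $|a_z-a_w|\le1$, then*
$$(z|w)_\lambda\le\min\{r_z,r_w\}+\delta+1.\tag{7}$$

The claim is symmetric in $z,w$, so we may take $\lambda',x,t$ as in (4) and (5). Put
$$g=(z|w)_\lambda,\qquad\alpha=(\lambda|w)_z,\qquad\beta=(\lambda|z)_w.$$
Thus $d(z,\lambda)=\alpha+g$, $d(w,\lambda)=\beta+g$ and $d(z,w)=\alpha+\beta$.

If $g\le a_z+\delta$, then (7) follows from (6). Otherwise
$$\alpha<d(z,\lambda)-a_z-\delta=(\lambda|o)_z-\delta.$$
Inequality (3), based at $z$, then forces $\alpha\ge(w|o)_z-\delta\ge t-\delta$. Since $\lambda'$ is a guard of $z$ and $\lambda$ is a nearest one,
$$\alpha+g\le d(z,\lambda')\le t+\varphi\big(\min\{t,\alpha+\beta-t\}\big)\le t+|t-\alpha|+\varphi(\min\{\alpha,\beta\}).$$
As $t-\alpha\le\delta$, we get $g\le\varphi(\min\{\alpha,\beta\})+2\delta$. By the definition of $R$, this gives $g\le r_z$ and $g\le r_w$. The claim follows.

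### Step 3. Packing

By (6), the points $z\in Z_\lambda$ with $t_z<L+2\delta+2$ lie within a bounded distance of $\lambda$. Separation and regular growth bound their number, so they contribute $\lesssim e^{-sd(o,\lambda)}$.

Divide the remaining points of $Z_\lambda$ into classes $Z_{\lambda,j}$ according to $j=\lfloor a_z\rfloor$. Let $F\subset Z_{\lambda,j}$ be finite. For sufficiently large $N$, Lemma 4 shows that the sets
$$E_z=\operatorname{Sh}(\lambda,z,r_z+2\delta+2,N),\qquad z\in F,$$
satisfy $\mu(E_z)\gtrsim e^{h(N-r_z)}$. By (3) and (6), they all lie in $\operatorname{Sh}(\lambda,o,\max\{j-\delta,0\},N)$, which has measure $\lesssim e^{h(N-j)}$.

If $E_z\cap E_w\neq\emptyset$, then (3) gives
$$(z|w)_\lambda\ge\min\{r_z,r_w\}+\delta+2,\tag{8}$$
so the pair $z,w$ is not blocked, by (7). Under $(B_m)$, no point therefore lies in more than $m-1$ of the sets $E_z$. Comparing measures and exhausting $Z_{\lambda,j}$ by finite sets, we obtain
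$$\sum_{z\in Z_{\lambda,j}}e^{-h(r_z-j)}\lesssim m-1.\tag{9}$$

### Step 4. Summation

For $z\in Z_{\lambda,j}$, (6) gives
$$e^{-sd(o,z)}\lesssim e^{-sd(o,\lambda)}\,e^{-h(r_z-j)}\,e^{\Theta_z},\qquad \Theta_z=(h-2s)(r_z-j)+s(r_z-t_z).\tag{10}$$

Suppose $s\ge h/2$. Since $r_z\ge j$ and $j\le t_z+\varphi(0)+2\delta$,
$$\Theta_z\le-s\psi(t_z)+2s\delta\le-s\psi(j)+C.$$
Suppose instead $s<h/2$. Then (6) and $(T_s)$ give
$$\Theta_z=(h-s)r_z-st_z-(h-2s)j\le C-(h-2s)j.$$

In both cases $e^{\Theta_z}$ is bounded by a summable function of $j$. By (9) and (10),
$$P_s(Z_\lambda,o)\lesssim(m-1)e^{-sd(o,\lambda)}.$$
Summing over $\lambda$ proves (a).

### Proof of (c)

Use the same assignment. We now have $\#(Z_\infty\cap B(o,t))\le K(t)$, so
$$P_s(Z_\infty,o)\le\sum_{i\ge0}K(i+1)e^{-si}<\infty.$$

Subdivide $Z_{\lambda,j}$ according to $i=\lfloor t_z\rfloor$. Since $t_z>0$, maximality in the definition of $R$ gives $r_z=\varphi(t_z)+2\delta$. Thus $0\le r_z-\varphi(i)-2\delta\le1$.

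For $z,w$ in the same subclass, (8) implies
$$d(z,w)\le t_z+t_w+|r_z-r_w|-2\delta-4\le2i.$$
Hence the sets $E_z$ of this subclass overlap at most $K(i)$ times, and (9) holds for the subclass with $K(i)$ in place of $m-1$. By (10), and since $h-2s<0$,
$$e^{sd(o,\lambda)}P_s(Z_\lambda,o)\lesssim1+\sum_{i\ge0}K(i)e^{-s\psi(i)}\sum_{0\le j\le\varphi(i)+2\delta+1}e^{(h-2s)(\varphi(i)-j)}\lesssim1 .$$
Summing over $\lambda$ proves (c). $\square$

## 4. Proof of Theorem 2(b)

Fix $o$. In this section write $|x|=d(o,x)$ and $(x|y)=(x|y)_o$, and put $G=D+3\delta$. It suffices to make $P_s(Z,o)$ infinite at this one base point.

### 4.1. Three tools

**Marks.** Call $\ell_z\in[0,|z|-1]$ a *mark* for $z$ if there are a point $x_z\in[o,z]$ with $|x_z|=\ell_z$ and a point $\lambda\in\Lambda$ such that
$$d(x_z,\lambda)\le\varphi(|z|-\ell_z)-\delta.$$

**Lemma 6.** *If $z,w$ have marks and $(z|w)\le\min\{\ell_z,\ell_w\}$, then $d(z,w)\ge2$ and the pair is blocked.*

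*Proof.* Put $\tau_z=|z|-\ell_z$ and $\tau_w=|w|-\ell_w$, and assume $\tau_z\le\tau_w$. We have $(w|o)_z\ge\tau_z$ and $d(z,w)\ge\tau_z+\tau_w\ge2$. The point of $[z,w]$ at distance $\tau_z$ from $z$ is within $\delta$ of $x_z$, and hence within $\varphi(\tau_z)$ of a point of $\Lambda$. Its distance to $w$ is at least $\tau_z$. $\square$

**Sectors.** Since $X$ is proper, geodesic and unbounded, there is a geodesic ray $\gamma$ from $o$. Put $p_k=\gamma((k+1)G)$ and
$$V_k=\{y:kG\le(y|p_k)<kG+D\}.$$
Lemma 5, with $p=o$, $x=p_k$ and $a=kG$, produces subsets of $V_k$.

Let $y\in V_i$ and $y'\in V_k$ with $i<k$. By (3), $(y'|p_i)\ge(i+1)G-\delta$. Since $(y|p_i)<iG+D$, a second use of (3) gives
$$(y|y')<iG+D+\delta\le(i+1)G.\tag{11}$$

**Layers.** The next estimate will show that our sets $\Lambda$ are $s$-Carleson.

**Lemma 7.** *Let $r\ge0$ and $N\ge r+L+\delta$. Suppose that $N\le|y|\le N+D$ for $y\in Y$, and that $(y|y')<r$ for distinct $y,y'\in Y$. Then*
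$$P_s(Y,p)\lesssim e^{-s||p|-N|}+e^{hr-sN}\qquad(p\in X).$$

*Proof.* By (3), at most one $y\in Y$ has $(y|p)\ge r+\delta$. It contributes $\lesssim e^{-s||p|-N|}$.

Group the other points according to $u=\lfloor(y|p)\rfloor\le|p|$. For large $T$, the shadows $\operatorname{Sh}(o,y,r+\delta,T)$ of the points in one group are disjoint and lie in $\operatorname{Sh}(o,p,\max\{u-\delta,0\},T)$. By Lemma 4, the group has $\lesssim e^{h(r-u)}$ points. Since $s\le h$, all the groups together contribute at most a constant times
$$\sum_{0\le u\le|p|}e^{h(r-u)-s(|p|+N-2u)}\le e^{hr-sN}\sum_{0\le u\le|p|}e^{-s(|p|-u)}\lesssim e^{hr-sN}.\qquad\square$$

### 4.2. The case $s<h/2$

Take $\Lambda=\{o\}$. Since $(h-s)\varphi(t)-st$ is unbounded above, for each $k\ge1$ there is $t_k\ge1$ such that $r_k=\varphi(t_k)-\delta$ satisfies
$$r_k\ge(k+1)G,\qquad(h-s)r_k-st_k\ge hkG.$$
Take $Z_k\subset V_k$ from Lemma 5, with $r=r_k$ and $\rho=r_k+t_k$. Then $r_k$ is a mark for each point of $Z_k$.

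By (11) and Lemma 6, the sets $Z_k$ are disjoint, their union $Z$ is separated, and every pair in $Z$ is blocked. Finally,
$$P_s(Z_k,o)\gtrsim e^{h(r_k-kG)-s(r_k+t_k)}\ge1,$$
so $P_s(Z,o)=\infty$.

### 4.3. Clusters

For the remaining cases, assume $\int_0^\infty e^{-s\psi}=\infty$. Then $\varphi$ is unbounded. Fix an integer $j_0\ge1$ with $j_0G>\varphi(1)$. For $j\ge j_0$, choose $t_j\ge1$ with $\varphi(t_j)=(j+1)G$. Since
$$\int_{t_j}^{t_{j+1}}e^{-s\psi}\le s^{-1}e^{sG}e^{-s\psi(t_j)},$$
we have
$$\sigma_n:=\sum_{j_0\le j<n}e^{-s\psi(t_j)}\longrightarrow\infty .$$

Let $n>j_0$, and let $\lambda$ be a point of $\Lambda$ with $|\lambda|\ge nG$. For $j_0\le j<n$, apply Lemma 5 with $p=\lambda$, $x=o$, $a=r=jG$ and $\rho=\rho_j:=t_j+jG+D+\delta$. It gives a point $z_j$ with
$$jG\le(z_j|o)_\lambda<jG+D,\qquad\rho_j\le d(\lambda,z_j)\le\rho_j+D.$$
Call $Z(\lambda,n)=\{z_j:j_0\le j<n\}$ a *cluster*. Clusters have four properties.

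**(i) The number $\ell_z=(z|\lambda)+\delta$ is a mark for $z=z_j$.** Indeed,
$$|z|-\ell_z=(\lambda|o)_z-\delta\ge t_j.$$
Thinness at $z$ gives
$$d(x_z,\lambda)\le(z|o)_\lambda+2\delta\le\varphi(t_j)-\delta.$$

**(ii) Lemma 6 applies to each pair in a cluster.** We have $(z_j|\lambda)=|\lambda|-(z_j|o)_\lambda$. For $i<j$ this gives $(z_i|\lambda)>(z_j|\lambda)+3\delta$. By (3),
$$(z_i|z_j)\le(z_j|\lambda)+\delta=\min\{\ell_{z_i},\ell_{z_j}\}.$$

**(iii) Lemma 6 applies to $z\in Z(\lambda,n)$ and $w\in Z(\lambda',n')$ provided that**
$$(\lambda|\lambda')\le\min\{|\lambda|-nG,\ |\lambda'|-n'G\}.\tag{12}$$
Indeed, both $(z|\lambda)$ and $(w|\lambda')$ then exceed $(\lambda|\lambda')+3\delta$. Two applications of (3) give
$$(z|w)\le(\lambda|\lambda')+2\delta\le\min\{\ell_z,\ell_w\}.$$

**(iv) We have $P_s(Z(\lambda,n),o)\gtrsim\sigma_ne^{-s|\lambda|}$.** This follows from
$$|z_j|=|\lambda|+d(\lambda,z_j)-2(z_j|o)_\lambda\le|\lambda|+\psi(t_j)+C.$$

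### 4.4. The case $h/2\le s<h$

For $k\ge1$, choose $n_k$ with $\sigma_{n_k}\ge2^ke^{hkG}$. For a large number $N_k$, define $r_k$ by $e^{hr_k-sN_k}=2^{-k}$. Because $0<s<h$, both $r_k$ and $N_k-r_k$ tend to infinity with $N_k$. We can therefore arrange that
$$r_k\ge(k+1)G,\qquad N_k\ge r_k+n_kG+L+\delta,\qquad N_{k+1}\ge N_k+D+2.$$

Take $\Lambda_k\subset V_k$ from Lemma 5, with $r=r_k$ and $\rho=N_k$. The set $\Lambda=\bigcup_k\Lambda_k$ is separated, and it is $s$-Carleson by Lemma 7.

Let $Z$ be the union of the clusters $Z(\lambda,n_k)$ over $k\ge1$ and $\lambda\in\Lambda_k$. By (11), distinct points $\lambda\in\Lambda_i$ and $\lambda'\in\Lambda_k$ satisfy $(\lambda|\lambda')\le\min\{r_i,r_k\}$, so (12) holds. Hence $Z$ is separated and every pair in $Z$ is blocked. By (iv), the clusters belonging to $\Lambda_k$ contribute
$$\gtrsim\sigma_{n_k}e^{h(r_k-kG)-sN_k}\ge1$$
to $P_s(Z,o)$. Thus $P_s(Z,o)=\infty$.

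### 4.5. The case $s=h$

Here we place successive generations of clusters all around $o$, and block pairs from different generations with additional sparse layers.

Choose integers $n_k>j_0$ such that
$$\sum_ke^{-hGn_k}<\infty,\qquad\sum_k\sigma_{n_k}e^{-hGn_k}=\infty.\tag{13}$$
For example, for each $i\ge1$ take an $n$ with $\sigma_n\ge2^i$ and $e^{-hGn}\le2^{-i}$, and repeat it $\lceil2^{-i}e^{hGn}\rceil$ times.

Start with $N_1=n_1G+L+\delta$. Given $N_k$, take $\Lambda_k$ from Lemma 5 with
$$p=o,\quad x=\gamma(D),\quad a=0,\quad\rho=N_k,\quad r=N_k-n_kG-L-\delta.$$
Put $Z_k=\bigcup_{\lambda\in\Lambda_k}Z(\lambda,n_k)$. By (i)–(iv), the finite set $Z_k$ is 2-separated, all its pairs are blocked, and
$$P_h(Z_k,o)\gtrsim\sigma_{n_k}e^{-hGn_k}.\tag{14}$$
A point $z\in Z(\lambda,n_k)$ also satisfies $|z|\ge(z|\lambda)\ge N_k-n_kG$.

Choose $H_k$ so that $B(o,H_k)$ contains all points constructed so far. Put $b_k=k+L+\delta$, choose $T_k\ge b_k$ with $\varphi(T_k)\ge2b_k+\delta$, and put $M_k=H_k+T_k$. Let $W_k$ be a maximal subset of the sphere $\{|y|=M_k\}$ with mutual distances greater than $2b_k$. Continue the construction with
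$$N_{k+1}=M_k+T_k+n_{k+1}G+L+\delta.$$

The sets $\Lambda=\bigcup_k(\Lambda_k\cup W_k)$ and $Z=\bigcup_kZ_k$ are separated. Lemma 7, with $r=M_k-b_k$ in the case of $W_k$, gives
$$P_h(\Lambda_k\cup W_k,p)\lesssim e^{-h||p|-N_k|}+e^{-h||p|-M_k|}+e^{-hGn_k}+e^{-hk}.$$
So $\Lambda$ is $h$-Carleson, while $P_h(Z,o)=\infty$ by (13) and (14).

It remains to check that $z\in Z_{k+1}$ and $w\in Z_1\cup\dots\cup Z_k$ form a blocked pair. Since $(z|w)\le|w|\le M_k$, the point $x\in[z,w]$ at distance $|z|-M_k$ from $z$ is within $\delta$ of the sphere $\{|y|=M_k\}$. It is therefore within $2b_k+\delta\le\varphi(T_k)$ of a point of $W_k$. Moreover,
$$d(x,z)=|z|-M_k\ge T_k,\qquad d(x,w)\ge M_k-|w|\ge T_k.$$
Thus the pair is blocked. This completes the proof of Theorem 2. $\square$

### Proof of Theorem 1

Take $X=\mathbb D$ and $s=h=1$. By (1), the Blaschke condition for $E$ is equivalent to $P_1(E,0)<\infty$. By Carleson's theorem [2, Chapter VII], a set is uniformly separated if and only if it is separated and 1-Carleson. Part (b) is therefore a case of Theorem 2(b).

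For (a), let $\Lambda_0$ be a maximal 1-separated subset of $\Lambda$. A pair blocked for $(\varphi,\Lambda)$ is blocked for $(\varphi+1,\Lambda_0)$. Apply Theorem 2(a) to $\varphi+1$ and $\Lambda_0$. $\square$

## 5. Proof of Theorem 3

In this section $|\cdot|$ is the Euclidean modulus. Put
$$y(z)=1-|z|^2,\qquad\alpha_j=y^{k-j}|A_j|,\qquad\alpha=\max_j\alpha_j .$$
The next lemma is a higher order substitute for the consequence of Nehari's argument used in [5]. It yields one intermediate point for each set of $k$ zeros, which is why we need $(B_k)$ rather than $(B_2)$.

**Lemma 8.** *There is $c_k>0$, depending only on $k$, with the following property. If a solution $f\not\equiv0$ of (2) has zeros $z_1,\dots,z_k$, counted with multiplicity, and $H$ is their hyperbolic convex hull, then $\max_H\alpha\ge c_k$.*

*Proof.* Constants in this proof depend only on $k$. Put
$$q_b(z)=\frac{|1-\bar bz|}{y(z)}\ge\frac12,\qquad\omega_j=y^{-1/2}\prod_{i=1}^jq_{z_i}\qquad(0\le j\le k).$$

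*An integral estimate.* Let $1\le j\le k$, $a=z_j$, $x\ne a$ and $\Delta=|x-a|$. We claim that
$$\Delta^{-j}\int_{[a,x]}|\zeta-a|^{j-1}\omega_j(\zeta)\,|d\zeta|\lesssim\omega_{j-1}(x).\tag{15}$$
It suffices to prove, for $b\in\mathbb D$ and $\zeta\in[a,x]$, that
$$\frac{|\zeta-a|}{\Delta}\,q_b(\zeta)\lesssim q_b(x),\qquad\text{and that}\qquad\frac1\Delta\int_{[a,x]}y^{-1/2}q_a\,|d\zeta|\lesssim y(x)^{-1/2}.\tag{16}$$

We use two standard properties of hyperbolic segments in the disc. The Euclidean length of $[a,x]$ is at most $\pi\Delta/2$, and the Euclidean arclength $\tau$ from $\zeta\in[a,x]$ to the nearer endpoint satisfies $\tau\lesssim y(\zeta)$. Split $[a,x]$ into two halves of equal Euclidean length. Since $y$ is 2-Lipschitz, on the half with endpoint $e\in\{a,x\}$ we have
$$0\le\tau\le\Delta,\qquad y(\zeta)\asymp y(e)+\tau.$$

On the half containing $x$, we have $|\zeta-a|\le2\Delta$ and
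$$q_b(\zeta)\lesssim\frac{|1-\bar bx|+\tau}{y(x)+\tau}\le q_b(x)+1\le3q_b(x).$$
Also $|1-\bar a\zeta|\lesssim y(x)+\Delta$. The contribution of this half to the second expression in (16) is thus at most a constant times
$$\frac{y(x)+\Delta}{\Delta}\int_0^\Delta(y(x)+\tau)^{-3/2}d\tau\lesssim y(x)^{-1/2}.$$

On the half containing $a$, use $|\zeta-a|\le\tau\le\Delta$ and $y(x)\le2(y(a)+\Delta)$ to get
$$\frac{|\zeta-a|}{\Delta}q_b(\zeta)\lesssim\frac{\tau}{y(a)+\tau}\cdot\frac{|1-\bar bx|+\Delta}{\Delta}\le\frac{|1-\bar bx|+\Delta}{y(a)+\Delta}\lesssim q_b(x).$$
Here $q_a(\zeta)\lesssim1$, so this half contributes at most a constant times
$$\frac1\Delta\int_0^\Delta(y(a)+\tau)^{-1/2}d\tau\le2(y(a)+\Delta)^{-1/2}\lesssim y(x)^{-1/2}.$$
This proves (16), and hence (15).

*Dividing out the zeros.* Define analytic functions by $f_k=f$ and $f_{j-1}=f_j/(z-z_j)$, and put
$$M=\max_H|f^{(k)}|/\omega_k.$$
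Leibniz's rule gives
$$\big((z-z_j)^jf_{j-1}^{(j-1)}\big)'=(z-z_j)^{j-1}f_j^{(j)}.$$
For $x\in H\setminus\{z_j\}$, integrate this along $[z_j,x]\subset H$ and use (15). At $x=z_j$, use $f_{j-1}^{(j-1)}(z_j)=f_j^{(j)}(z_j)/j$ and $q_{z_j}(z_j)=1$. Downward induction yields
$$|f_j^{(j)}|\lesssim M\omega_j\quad\text{on }H,\qquad0\le j\le k.$$

For $l<j$ we have $f_j^{(l)}=(z-z_j)f_{j-1}^{(l)}+lf_{j-1}^{(l-1)}$. Moreover $|z-z_j|\le y\,q_{z_j}$ and $\omega_{j-1}\le2\omega_j$. Upward induction on $j$ therefore gives
$$|f_j^{(l)}|\lesssim M\,y^{j-l}\omega_j\quad\text{on }H,\qquad0\le l\le j\le k.\tag{17}$$

If $M=0$, then $f,\dots,f^{(k-1)}$ all vanish at $z_1$, which forces $f\equiv0$. So $M>0$. Inserting (17) with $j=k$ into (2) gives $M\lesssim M\max_H\alpha$, and the lemma follows. $\square$

**Proof of Theorem 3.** Let $d\mu=y^{-2}dv$ and
$$I(o)=\sum_{j=0}^{k-1}\int_{\mathbb D}\alpha_j(z)^{p_j}e^{-sd(o,z)}\,d\mu(z).$$
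By (1), $I$ is bounded in case (a), and $I(0)<\infty$ in case (b). Subharmonicity of $|A_j|^{p_j}$ gives, as in [5],
$$\alpha_j(\xi)^{p_j}e^{-sd(o,\xi)}\lesssim\int_{B(\xi,1/3)}\alpha_j(z)^{p_j}e^{-sd(o,z)}\,d\mu(z).\tag{18}$$
Taking $o=\xi$ shows that $\alpha$ is bounded in case (a). In case (b) this is assumed.

*Splitting the zeros.* For $a\in\mathbb D$ and $0<\eta\le1/2$, the function $\zeta\mapsto f(a+\eta(1-|a|)\zeta)$ solves an equation of the form (2) in $\mathbb D$ whose coefficients are bounded by $2\eta\sup\alpha$. If $2\eta\sup\alpha<c_k$, Lemma 8 shows that it has at most $k-1$ zeros.

Hence, for some $\varepsilon>0$, every hyperbolic disc of radius $\varepsilon$ contains at most $k-1$ zeros of $f$, counted with multiplicity. Each term of the zero sequence has at most $k-2$ other terms within distance $\varepsilon$. Greedy colouring splits the sequence into at most $k-1$ sets, each $\varepsilon$-separated. Let $Z$ be one of them.

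*The intermediate set.* Let $\Lambda$ be a maximal 1-separated subset of $\{\alpha\ge c_k\}$. Summing (18) over $\xi\in\Lambda$ and over $j$ gives $P_s(\Lambda,o)\lesssim I(o)$.

Take any $k$ distinct points of $Z$. By Lemma 8, their convex hull contains a point $\xi$ with $\alpha(\xi)\ge c_k$. By Carathéodory's theorem in the Klein model, $\xi$ lies in a possibly degenerate geodesic triangle with vertices among these points. Such a triangle has area less than $\pi$, whereas a hyperbolic disc of radius 1 has area $2\pi(\cosh1-1)>\pi$. So $\xi$ is within distance 1 of a segment joining two of the points, and a point of $\Lambda$ is within distance 2 of that segment.

Thus $(B_k)$ holds with the constant profile $\varphi=2$, which satisfies $(T_s)$. Theorem 2(a) gives
$$P_s(Z,o)\lesssim1+I(o)\qquad(o\in\mathbb D).$$
Taking $o=0$ proves (b). Taking the supremum over $o$ shows in case (a) that $Z$ is $s$-Carleson. Since $P_1\le P_s$, it is also uniformly separated. $\square$

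## References

1. R. Aulaskari, D. Stegenga and J. Xiao, *Some subclasses of BMOA and their characterization in terms of Carleson measures*, Rocky Mountain J. Math. 26 (1996), 485–506.
2. J. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.
3. J. Gröhn, *Solutions of complex differential equation having zeros on pre-given sequences*, arXiv:1702.01585.
4. J. Gröhn, *Factorization of solutions of linear differential equations*, arXiv:2501.09508.
5. J. Gröhn and A. Nicolau, *Uniform separation through intermediate points*, arXiv:1501.06702.
6. J. Gröhn, J.-M. Huusko and J. Rättyä, *Linear differential equations with slowly growing solutions*, Trans. Amer. Math. Soc. 370 (2018), 7201–7227; arXiv:1609.01852.
7. Z. Nehari, *The Schwarzian derivative and schlicht functions*, Bull. Amer. Math. Soc. 55 (1949), 545–551.
8. D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979), 171–202.
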